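\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Tail triviality, tolerance and rigidity of point processes perturbed by fractional Brownian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an ergodic point process on $\R^d$ becomes tail trivial when it is perturbed by a fractional Brownian field. This settles, in a stronger form, the mixing conjecture of Thomassey, Lachi\`eze-Rey and Shapira. We also answer their question on the rigidity of the perturbed lattice on the line: for every Hurst index it is equivalent to its reduced Palm measures, and hence is deletion tolerant and not number rigid. In dimension $d\ge2$ the opposite holds when the perturbation is weak. Palm measures of different orders are then mutually singular and the process is number rigid. For $d\ge3$ and small Hurst index, a strong perturbation restores tolerance.

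\bigskip
\noindent\textsf{perturbed lattice: fractional Brownian field: Palm measure: tail triviality: number rigidity}
\end{abstract}

\section{Introduction}\label{s:1}

The fractional Brownian field with Hurst indices $h_1,\dots,h_d\in(0,1)$ is the continuous centered Gaussian field $B=(B^1,\dots,B^d):\R^d\to\R^d$ with independent coordinates such that $B(0)=0$ and
\[
\E\big[(B^j(x)-B^j(y))^2\big]=|x-y|^{2h_j}.
\]
We put $h=\max_j h_j$, fix an amplitude $\sigma>0$, and set $F(x)=x+\sigma B(x)$. Let $\omega$ be a stationary ergodic simple point process on $\R^d$ with intensity one, independent of $B$, and let $\omega^0$ be its Palm version. Thomassey, Lachi\`eze-Rey and Shapira \cite{TLS} showed that $F(\omega^0)$ is again the Palm version of a stationary ergodic point process. We denote the law of this stationary process by $\mu$. The basic example is $\omega^0=\Z^d$, which gives the configuration
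\begin{equation}\label{:11}
\{\,n+\sigma B(n)\ ;\ n\in\Z^d\,\}.
\end{equation}
In this case we call $\mu$ the \emph{fractional lattice}.

A lattice with i.i.d.\ Gaussian displacements retains its Bragg peaks and is not mixing. In \eqref{:11} the peaks disappear, and the Bartlett spectrum is absolutely continuous \cite{TLS}. On the line the structure factor behaves like $|\xi|^{1-2h}$ near the origin, so the process is hyperuniform for $h<1/2$. Two problems are posed in \cite[Section 1.4]{TLS}, where $\sigma=1$. The first is the conjecture that $\mu$ is mixing. The second is to decide whether the fractional lattice is \emph{number rigid} in the sense of Ghosh and Peres \cite{GP}, that is, whether the configuration outside a bounded set determines the number of points inside. It is observed there that linear statistics cannot recover this number. The authors expect non-rigidity, even in the hyperuniform range, and suggest proving deletion tolerance.

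For independent displacements much more is known. Holroyd and Soo \cite{HS} proved that a deleted point can be detected in dimensions one and two under moment conditions. Peres and Sly \cite{PS} found that for Gaussian displacements in dimension $d\ge3$ there is rigidity at small variance and tolerance at large variance. Ghosh and Krishnapur \cite{GK} treated independent Gaussian displacements of growing variance on the line. The displacements in \eqref{:11} are unbounded and their increments have long-range correlations, so these results do not apply.

Our first theorem proves the mixing conjecture. Recall that the tail $\sigma$-field consists of the events which, for every $r$, depend only on the points outside the ball of radius $r$.

\begin{thm}\label{t:tail}
For all $d\ge1$, $\sigma>0$ and $h_1,\dots,h_d\in(0,1)$, and for every ergodic $\omega$, the measure $\mu$ is trivial on the tail $\sigma$-field. In particular, $\mu$ is mixing of all orders.
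\end{thm}

The remaining theorems concern the fractional lattice. For $\x\in(\R^d)^\ell$ let $\mu_{\x}$ be the reduced Palm measure at $\x$, with $\mu_{\x}=\mu$ if $\ell=0$. We write $\sim$ for mutual absolute continuity. We call $\mu$ \emph{tolerant} if it has all of the following properties.
\begin{itemize}
\item For every $\ell$ and almost every $\x\in(\R^d)^\ell$, we have $\mu_{\x}\sim\mu$.
\item $\mu$ is insertion and deletion tolerant in the sense of \cite{HS}. That is, adding an independent point with a density, or removing a measurably chosen point, gives a law absolutely continuous with respect to $\mu$.
\item For every bounded Borel set $D$, the conditional law of the points in $D$ given those outside is almost surely equivalent to the Poisson process on $D$.
\end{itemize}

\begin{thm}\label{t:line}
Let $d=1$. For every $h\in(0,1)$ and $\sigma>0$, the fractional lattice is tolerant. In particular, it is not number rigid.
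\end{thm}

This confirms the expectation of \cite{TLS} on the line. In higher dimensions the fractional lattice has larger density fluctuations than the Poisson process (see Section \ref{s:9}), and one might expect tolerance all the more. This turns out to be false.

\begin{thm}\label{t:rigid}
Let $d\ge2$ and $h_1,\dots,h_d\in(0,1)$. There is $\sigma_0>0$ such that the fractional lattice is number rigid for $0<\sigma\le\sigma_0$. For these $\sigma$ and almost all $\x\in(\R^d)^\ell$, $\y\in(\R^d)^m$, the measures $\mu_{\x}$ and $\mu_{\y}$ are equivalent if $\ell=m$ and mutually singular if $\ell\ne m$.
\end{thm}

Ghosh and Lebowitz \cite{GL} asked whether number rigidity requires hyperuniformity. Counterexamples are known. Klatt and Last \cite{KL} obtained hyperfluctuating ones from intersections of Poisson hyperplanes, and Bj\"orklund \cite{Bj} showed that counterexamples are generic. In those examples the outside determines the entire inside configuration. In Theorem \ref{t:rigid} it determines the number of inside points, while their positions keep a positive conditional density (Lemma \ref{l:criteria}). Moreover the process is tail trivial.

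The restriction on $\sigma$ cannot be removed in general.

\begin{thm}\label{t:high}
Let $d\ge3$. There are $h_*>0$ and $\sigma_1<\infty$, depending only on $d$, such that the fractional lattice is tolerant whenever $h\le h_*$ and $\sigma\ge\sigma_1$.
\end{thm}

The proofs use the fact that a smooth displacement of size one, spread over a region of size $r$, has Cameron--Martin norm tending to zero as $r\to\infty$. Slowly varying shifts are classical in arguments of Mermin--Wagner type \cite{FP}; here they show that tail events are translation invariant. For the other theorems we sort the Palm measures into classes indexed by the number of missing points, as Osada and Shirai \cite{OS} did for the Ginibre process. As in \cite{PS}, we represent each class by erasing labels.

On the line we close the gap left by an erased label by shifting the labels on one side of it, as is done for independent displacements in \cite{GK}. In our model this changes the covariance as well as the mean, and the main step is a Hilbert--Schmidt estimate. For $d\ge2$ we show that two typical labelings of the same points differ by a translation on a large closed surface. Comparisons of this kind appear in \cite{PS} and in the reconstruction of the free field by Garban and Sep\'ulveda \cite{GS}. To deal with the long-range correlations we use a multiscale argument, with hypercontractivity as the decoupling inequality. Theorem \ref{t:high} adapts the random path method of \cite{PS}.

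Section 2 gives a construction of $\mu$ suited to our purpose, and Section 3 collects the Gaussian estimates. Theorem \ref{t:tail} is proved in Section 4. In Section 5 we identify the measure classes of the Palm measures and give criteria for rigidity and tolerance. These criteria are verified in Sections 6, 7 and 8, which prove Theorems \ref{t:line}, \ref{t:rigid} and \ref{t:high}. Section 9 contains remarks and the cases that we leave open.

\section{Setup}\label{s:2}

Let $\Conf$ be the space of locally finite counting measures on $\R^d$ with the vague topology. We write $\s+y$ for the translate of $\s\in\Conf$ by $y\in\R^d$, and $\delta_{\x}=\sum_i\delta_{x_i}$ for $\x=(x_1,\dots,x_\ell)$. The reduced Campbell measure of order $\ell$ of a measure $P$ on $\Conf$ is defined by
\[
\int f\,dC_\ell[P]=\int\sum_{\x}f(\x,\s-\delta_{\x})\,P(d\s),
\]
where $\x$ runs over the ordered $\ell$-tuples of distinct points of $\s$. Equivalent measures have equivalent Campbell measures. If the first marginal $\lambda_\ell$ of $C_\ell[\mu]$ is locally finite, the reduced Palm measures are given by $C_\ell[\mu](d\x,d\s)=\lambda_\ell(d\x)\mu_{\x}(d\s)$.

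Let $\Omega$ be the set of pairs $(\omega,\Phi)$, where $\omega\in\Conf$ and $\Phi:\R^d\to\R^d$ is continuous with $\Phi(x)-x=o(|x|)$ at infinity. Recall that $B(x)=o(|x|)$ almost surely. Let $\MM$ be the $\sigma$-finite measure on $\Omega$ obtained by taking
\[
\Phi=t+F,
\]
with $t$ distributed according to Lebesgue measure on $\R^d$, independently of $(\omega,B)$. We set $\s=\sum_{x\in\omega}\delta_{\Phi(x)}$. The commuting transformations
\[
R_a(\omega,\Phi)=(\omega-a,\Phi(a+\cdot)),\qquad T_y(\omega,\Phi)=(\omega,\Phi+y)
\]
preserve $\MM$, because $\omega$ is stationary and $B$ has stationary increments. The map $R_a$ leaves $\s$ unchanged, and $T_y$ translates it by $y$. For $G\ge0$ put $\overline G=\int G\circ R_a\,da$. Fubini's theorem gives
\begin{equation}\label{:21}
\int G\,\overline{G'}\,d\MM=\int\overline G\,G'\,d\MM .
\end{equation}

We call $w\ge0$ a weight if $\overline w=1$. Let $\kappa$ be the standard Gaussian density and $\kappa_r=r^{-d}\kappa(\cdot/r)$. A strictly positive weight is
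\[
w_r=\frac{\kappa_r(\Phi(0))}{N_r(\Phi)},\qquad N_r(\Phi)=\int\kappa_r(\Phi(a))\,da .
\]

\begin{lem}\label{l:mu}
For every weight $w$ and every measurable $f\ge0$,
\begin{equation}\label{:22}
\int f\,d\mu=\int f(\s)\,w\,d\MM .
\end{equation}
In particular, $\mu(A)=0$ if and only if $\MM(\s\in A)=0$.
\end{lem}

\begin{proof}
We take \eqref{:22} as the definition of $\mu$ and check that it gives the process of Section 1. By \eqref{:21} the right-hand side does not depend on $w$. Since $w\circ T_y$ is also a weight, $\mu$ is translation invariant.

By dominated convergence, $N_r(\Phi)\to1$ and $N_r(ry+F)\to1$ as $r\to\infty$, for fixed $\Phi$, $F$ and $y$. We have
\[
\mu(\Conf)=\E\int\frac{\kappa(y)\,dy}{N_r(ry+F)},\qquad
1=\int\kappa_r(\Phi(0))\,d\MM=\int N_r\,w\,d\MM .
\]
Fatou's lemma gives $\mu(\Conf)\ge1$ from the first identity and $\mu(\Conf)\le1$ from the second.

Finally, apply \eqref{:21} with $G'=w$ and $G=\sum_{x\in\omega\cap[0,1)^d}\kappa(\Phi(x))f(\s-\Phi(x))$. Integrating first in $t$, we get
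\[
\int\sum_{y\in\s}\kappa(y)f(\s-y)\,\mu(d\s)
=\E\sum_{x\in\omega\cap[0,1)^d}f\big(F(\omega)-F(x)\big)=\E f(F(\omega^0)).
\]
Thus $\mu$ has intensity one and Palm version $F(\omega^0)$, and these determine it.
\end{proof}

For the fractional lattice we have $\omega=\Z^d+U$ with $U$ uniform on $[0,1)^d$. We label the points by $X_n=\Phi(n+U)$. The image of $\MM$ under $X=(X_n)_{n\in\Z^d}$ is the measure $\M$ described by
\begin{equation}\label{:23}
X_n=t+n+\sigma B(n),\qquad t\text{ Lebesgue distributed}.
\end{equation}

\section{Estimates for fractional Brownian fields}\label{s:3}

Let $b$ be one coordinate of $B$, with index $H$. Let $V$ be the space of finitely supported $a:\R^d\to\R$ with $\sum_xa_x=0$, and let $V_0$ consist of those supported in $\Z^d$. For $a\in V$, the spectral representation of $b$ gives
\begin{equation}\label{:31}
Q(a):=\E\Big(\sum_xa_xb(x)\Big)^2=-\frac12\sum_{x,y}a_xa_y|x-y|^{2H}
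=c\int_{\R^d}\frac{|\hat a(\xi)|^2}{|\xi|^{d+2H}}\,d\xi ,
\end{equation}
where $\hat a(\xi)=\sum_xa_xe^{-ix\cdot\xi}$ and $c=c(d,H)>0$. We regard $V$ as a pre-Hilbert space with norm $Q^{1/2}$. The constants $C$ in this section depend only on $d$ and the Hurst indices.

\begin{lem}\label{l:smooth}
(1) Let $u$ be smooth and supported in a cube of side $r$, with $|\partial^pu|\le Mr^{-|p|}$ for $|p|\le d+2$. Then
\[
\Big|\sum_xa_xu(x)\Big|\le CMr^{-H}Q(a)^{1/2}\qquad(a\in V).
\]
In other words, $u-u(0)$ has Cameron--Martin norm at most $CMr^{-H}$.

\noindent(2) Let $G(x,y)$ be smooth and supported in a product of cubes of sides $r$ and $r'$, with $|\partial_x^p\partial_y^qG|\le Mr^{-|p|}r'^{-|q|}$ for $|p|,|q|\le d+2$. Then the bilinear form $\sum_{x,y}a_xa'_yG(x,y)$ on $V$ has Hilbert--Schmidt norm at most $CM(rr')^{-H}$.
\end{lem}

\begin{proof}
By Fourier inversion and \eqref{:31}, the squares of the two norms are at most
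\[
C\int|\hat u(\xi)|^2|\xi|^{d+2H}d\xi,\qquad
C\iint|\hat G(\xi,\xi')|^2|\xi|^{d+2H}|\xi'|^{d+2H}d\xi\,d\xi' .
\]
Rescaling to unit cubes produces the factors $r^{-2H}$ and $(rr')^{-2H}$. For unit cubes both integrals are at most $CM^2$ by Plancherel's theorem.
\end{proof}

For a finite set $\Lambda$, let $\mathcal G_\Lambda$ be the Gaussian space spanned by $B^j(x)-B^j(y)$ with $x,y\in\Lambda$ and $1\le j\le d$.

\begin{lem}\label{l:decouple}
There is $K<\infty$ with the following property. Let $\Lambda$ and $\Lambda'$ be finite subsets of two cubes of side $r$ whose centers are at distance $D\ge Kr$. If the events $A$ and $A'$ are measurable with respect to $\mathcal G_\Lambda$ and $\mathcal G_{\Lambda'}$, respectively, then
\[
\Prob(A\cap A')\le\big(\Prob(A)\Prob(A')\big)^{3/4}.
\]
\end{lem}

\begin{proof}
Let $x_0,y_0$ be the centers, and suppose $K\ge8\sqrt d$. Put $k(x,y)=|x-y|^{2H}$ and
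\[
k_0(x,y)=k(x,y)-k(x_0,y)-k(x,y_0)+k(x_0,y_0).
\]
On the product of the doubled cubes we have $|x-y|\ge D/2$, and the mean value theorem gives $|\partial_x^p\partial_y^qk_0|\le Cr^{2-|p|-|q|}D^{2H-2}$ for $|p|,|q|\le d+2$.

Let $a,a'\in V$ be supported in $\Lambda,\Lambda'$. Since both have sum zero, the covariance of $\sum a_xb(x)$ and $\sum a'_yb(y)$ is $-\frac12\sum a_xa'_yk_0(x,y)$. We multiply $k_0$ by smooth cutoffs and apply Lemma \ref{l:smooth} (2). This bounds the absolute value of the covariance by $C(r/D)^{2-2H}Q(a)^{1/2}Q(a')^{1/2}$. The coordinates of $B$ are independent. Hence, for $K$ large, every correlation between $\mathcal G_\Lambda$ and $\mathcal G_{\Lambda'}$ is at most $1/3$ in absolute value.

Nelson's hypercontractive inequality \cite{Ne}, \cite[Chapter 5]{Ja} states that, if all correlations between two jointly Gaussian spaces are bounded by $\rho$, then $\E|ff'|\le\|f\|_{1+\rho}\|f'\|_{1+\rho}$ for $f,f'$ measurable with respect to these spaces. We apply it to $\ind_A$ and $\ind_{A'}$ with $\rho=1/3$.
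\end{proof}

On the lattice, the field contains an independent white noise.

\begin{lem}\label{l:white}
There is $\nu=\nu(d,h)>0$, with $\nu\to1/2$ as $h\to0$, such that for each coordinate
\begin{equation}\label{:32}
Q(a)\ge\nu\sum_na_n^2\qquad(a\in V_0).
\end{equation}
Consequently $(B(n))_{n\in\Z^d}$ has the law of $(W_n+\eta_n-\eta_0)_{n\in\Z^d}$. Here the $\eta_n$ are i.i.d.\ $N(0,\nu I_d)$, and $W$ is an independent centered Gaussian field with independent coordinates, $W_0=0$ and
\begin{equation}\label{:33}
\E(W^j_n-W^j_m)^2=|n-m|^{2h_j}-2\nu\qquad(n\ne m).
\end{equation}
\end{lem}

\begin{proof}
From $|x|^{2H}=\frac{H}{\Gamma(1-H)}\int_0^\infty(1-e^{-v|x|^2})v^{-1-H}dv$ we obtain
\[
Q(a)=\frac{H}{2\Gamma(1-H)}\int_0^\infty\sum_{n,m}a_na_me^{-v|n-m|^2}\,\frac{dv}{v^{1+H}} .
\]
The double sum is nonnegative. For $v\ge T$ it is at least $(1-\epsilon_T)\sum a_n^2$, where $\epsilon_T=\sum_{n\ne0}e^{-T|n|^2}$. Since $H\le h$, \eqref{:32} holds with
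\[
\nu=\sup_{T\ge1}\frac{(1-\epsilon_T)T^{-h}}{2\Gamma(1-h)},
\]
and this tends to $1/2$ as $h\to0$. The nonnegative form $Q(a)-\nu\sum a_n^2$ on $V_0$ is the covariance form of the corresponding coordinate of $W$.
\end{proof}

\section{Tail triviality}\label{s:4}

We prove a slightly more general zero-one law, which is needed again in Section 5.

\begin{prop}\label{p:01}
Let $A\subset\Conf$ be a Borel set. Suppose that $\{\s\in A\}$ coincides $\MM$-a.e.\ with a measurable set $E\subset\Omega$ whose indicator is unchanged when $\Phi$ is modified on a bounded set. Then $\mu(A)\in\{0,1\}$.
\end{prop}

\begin{proof}
Fix $y\in\R^d$ and $\chi\in C_c^\infty(\R^d)$ with $\chi(0)=1$. Put
\[
u_r(x)=\sigma^{-1}\big(1-\chi(x/r)\big)\,y .
\]
By Lemma \ref{l:smooth} (1), the Cameron--Martin norm of $u_r$ tends to $0$ as $r\to\infty$. Therefore
\begin{equation}\label{:41}
\E|g(B+u_r)-g(B)|\to0
\end{equation}
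for every bounded measurable $g$. Indeed, this is clear for bounded continuous functions of finitely many values of $B$. These are dense in $L^2$, and the Cameron--Martin densities of the shifts $u_r$ are bounded in $L^2$ for $r\ge1$.

Fix $(t,\omega)$ and take $g(B)=\ind_E(\omega,t+F)$. The functions $\Phi+\sigma u_r$ and $\Phi+y$ agree outside a bounded set. Hence $g(B+u_r)=\ind_E(\omega,\Phi+y)$ for \emph{every} $r$. By \eqref{:41}, $\ind_E\circ T_y=\ind_E$ holds $\MM$-a.e. Since $T_y$ preserves $\MM$, we obtain $\ind_A(\s+y)=\ind_A(\s)$ $\MM$-a.e., for each $y$.

By Fubini's theorem, $\ind_A(\s)$ is then $\MM$-a.e.\ equal to a function of $(\omega,B)$ alone. Since $\s\circ R_a=\s$, this function is invariant under the action
\[
(\omega,B)\mapsto\big(\omega-a,\ B(a+\cdot)-B(a)\big).
\]
The first factor is ergodic. The second is mixing, because the covariances of distant Gaussian increments tend to zero. Their product is thus ergodic, and the function is constant. Lemma \ref{l:mu} completes the proof.
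\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Modifying $\Phi$ on a bounded set moves only finitely many points of $\s$. Proposition \ref{p:01} therefore applies to every tail event $A$, with $E=\{\s\in A\}$.

Let $f$ be bounded, and let $\mathcal F_r$ be generated by the points outside the ball of radius $r$. By the backward martingale theorem, $\mu(f\mid\mathcal F_r)\to\mu(f)$ in $L^1$. So the covariance of $f$ with an $\mathcal F_r$-measurable function bounded by one tends to zero uniformly. Stationarity and induction on the number of factors give mixing of all orders for bounded local functions. The general case follows by approximation.
\end{proof}

\section{Palm measures of the fractional lattice}\label{s:5}

From now on $\mu$ is the fractional lattice. We insert Lemma \ref{l:white} into \eqref{:23} and absorb $-\sigma\eta_0$ into $t$. Thus $\M$ is also described by
\begin{equation}\label{:51}
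X_n=z_n+\sigma\eta_n,\qquad z_n=t+n+\sigma W_n ,
\end{equation}
with $t$ Lebesgue distributed. Let $\Prob$ be the probability measure obtained by taking $t$ standard Gaussian in \eqref{:51}. The law of $X$ under $\Prob$ is equivalent to $\M$, and its increments have the law of those of $n+\sigma B(n)$.

For a finite set $S\subset\Z^d$, let $P_S$ be the law of
\[
\s^S=\sum_{n\notin S}\delta_{X_n}
\]
under $\Prob$. By Lemma \ref{l:mu}, $P_\emptyset\sim\mu$.

\begin{lem}\label{l:classes}
(1) The measure class of $P_S$ depends only on $k=|S|$. We write $P_k$ for a representative.

\noindent(2) $C_\ell[P_k]\sim d\x\otimes P_{k+\ell}$.

\noindent(3) $\mu_{\x}\sim P_\ell$ for almost every $\x\in(\R^d)^\ell$.
\end{lem}

\begin{proof}
Given $(t,W)$, the $X_n$ are independent and have everywhere positive densities. Hence, for distinct $n_1,\dots,n_\ell$ in a finite set $S$,
\begin{equation}\label{:52}
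\text{the law of }(X_{n_1},\dots,X_{n_\ell},\s^S)\text{ is equivalent to }d\x\otimes P_S .
\end{equation}
If $|S|=|S'|$, then $\s^S$ and $\s^{S'}$ are obtained from $\s^{S\cup S'}$ by adding the same number of points. So \eqref{:52} gives (1). The measure $C_\ell[P_S]$ is the sum of the laws of $(X_{n_1},\dots,X_{n_\ell},\s^{S\cup\{n_1,\dots,n_\ell\}})$ over distinct $n_1,\dots,n_\ell\notin S$. This gives (2).

For fixed $r$, the probability of $|n+\sigma B(n)|\le r$ decays faster than any power of $|n|$. The number of points of \eqref{:11} in a ball thus has all moments, and $\lambda_\ell$ is locally finite. By (2), $C_\ell[\mu]$ has a positive density with respect to $d\x\otimes P_\ell$. Disintegration gives (3).
\end{proof}

For independent displacements, the analogues of the next criteria are in \cite{PS}.

\begin{lem}\label{l:criteria}
(1) If $P_k\perp P_l$ for all $k\ne l$, then $\mu$ is number rigid. Given the outside of a bounded Borel set $D$, the $N$ points in $D$, listed in random order, have a law equivalent to Lebesgue measure on $D^N$.

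\noindent(2) If $P_1\ll P_0$, then $\mu$ is tolerant.
\end{lem}

\begin{proof}
On the event $\s(D)=\ell$, the joint law of the randomly ordered inside points and the outside configuration is the restriction of $C_\ell[\mu]/\ell!$ to $D^\ell\times\{\s(D)=0\}$. By Lemma \ref{l:classes} it is equivalent to
\begin{equation}\label{:53}
\ind_{D^\ell}\,d\x\otimes\ind_{\{\s(D)=0\}}P_\ell .
\end{equation}

(1) Choose disjoint Borel sets $A_k$ with $P_k(A_k)=1$. By \eqref{:53}, $\s(D)$ is almost surely the index $k$ for which the outside configuration lies in $A_k$. The second assertion also follows from \eqref{:53}.

(2) We first show $P_1\sim P_0$. Let $A=\{dP_1/dP_0>0\}$, so that $P_1\sim\ind_AP_0$. Passing to Campbell measures, we find
\[
d\x\otimes P_{\ell+1}\sim\ind_A(\s+\delta_{\x})\,d\x\otimes P_\ell .
\]
Hence $P_{\ell+1}\ll P_\ell$. With $A_\ell=\{dP_{\ell+1}/dP_\ell>0\}$, we have $\ind_A(\s+\delta_{\x})=\ind_{A_\ell}(\s)$ for $d\x\otimes P_\ell$-almost all $(\x,\s)$. By \eqref{:52}, $\ind_A(\s)=\ind_{A_{|S|}}(\s^S)$ almost surely for every finite $S$.

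Let $S_r=\Z^d\cap[-r,r]^d$, and let $E$ be the event that $\s^{S_r}\in A_{|S_r|}$ for all large integers $r$. It coincides $\MM$-a.e.\ with $\{\s\in A\}$, and it is unchanged when finitely many $X_n$ are moved. Proposition \ref{p:01} and $\mu(A)>0$ give $\mu(A)=1$, that is, $P_1\sim P_0$.

Now Lemma \ref{l:classes} (2) gives $P_{\ell+1}\sim P_\ell$ for every $\ell$. The statement about Palm measures follows from Lemma \ref{l:classes} (3), and the statement about conditional laws from \eqref{:53}. Deleting a measurably chosen point from $\s$ produces one of the countably many $\s^{\{n\}}$, so the resulting law is absolutely continuous with respect to $P_1\sim\mu$. Finally, by \eqref{:52}, adding an independent point with a density to a sample of $\mu\sim P_1$ gives a law absolutely continuous with respect to $P_0$.
\end{proof}

\section{Absolute continuity on the line}\label{s:6}

Let $d=1$. We define a bijection $\iota:\Z\to\Z\setminus\{1\}$ by $\iota(n)=n$ for $n\le0$ and $\iota(n)=n+1$ for $n\ge1$.

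\begin{prop}\label{p:line}
The Gaussian sequences $(n+\sigma B(n))_{n\in\Z}$ and $(\iota(n)+\sigma B(\iota(n)))_{n\in\Z}$ have equivalent laws.
\end{prop}

\begin{proof}
Let $\KK$ be the completion of $V_0$ with respect to $Q$, and put
\[
Q'(a)=\E\Big(\sum_na_nB(\iota(n))\Big)^2 .
\]
By the Feldman--H\'ajek theorem \cite{Bo}, it suffices to verify the following.
\begin{itemize}
\item[(a)] The difference of the means, $a\mapsto\sum_{n\ge1}a_n$, extends to a bounded functional on $\KK$.
\item[(b)] $Q'(a)=\langle(I+T)a,a\rangle_{\KK}$ for a self-adjoint Hilbert--Schmidt operator $T$ on $\KK$.
\item[(c)] $I+T$ is injective.
\end{itemize}

Take a smooth function $\zeta$ that vanishes on $(-\infty,2/3]$ and equals $1$ on $[1,\infty)$. Put $\psi(x)=\zeta(x)-\zeta(x/2)$. Then $\psi$ is supported in $[2/3,2]$, and
\[
\sum_{i\ge0}\psi(n/2^i)=\ind_{\{n\ge1\}}\qquad(n\in\Z).
\]
By Lemma \ref{l:smooth} (1), the functional in (a) has norm at most $C\sum_i2^{-ih}<\infty$.

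To prove (b), let $g(r)=(r+1)^{2h}-r^{2h}$. The map $\iota$ changes the distance between two labels only when they lie on opposite sides of the gap. So \eqref{:31} gives
\[
Q'(a)-Q(a)=-\sum_{n\ge1,\ m\le0}a_na_m\,g(n-m)=-\sum_{i,j\ge0}\sum_{n,m}a_na_mG_{ij}(n,m),
\]
where
\[
G_{ij}(x,y)=\psi\Big(\frac{x}{2^i}\Big)\psi\Big(\frac{1-y}{2^j}\Big)g(x-y).
\]
On the support of $G_{ij}$ we have $2^{i\vee j}/3\le x-y\le4\cdot2^{i\vee j}$. Also $|g^{(p)}(r)|\le C_pr^{2h-1-p}$ for $r\ge1/3$. Hence Lemma \ref{l:smooth} (2) applies with $r=2^{i+1}$, $r'=2^{j+1}$ and $M=C2^{(2h-1)(i\vee j)}$. The Hilbert--Schmidt norm of the form with kernel $G_{ij}$ is at most
\[
C\,2^{(2h-1)(i\vee j)-h(i+j)}=C\,2^{-(1-h)(i\vee j)-h(i\wedge j)} .
\]
This is summable over $i,j\ge0$. Symmetrizing the sum, we obtain (b).

To prove (c), let $(I+T)a=0$, and take $a^{(k)}\in V_0$ converging to $a$ in $\KK$. Then $Q'(a^{(k)})\to0$. Since $\iota$ is injective, \eqref{:32} also holds for $Q'$. Thus $a^{(k)}\to0$ in $\ell^2(\Z)$, and the Fourier transforms tend to $0$ in $L^2_{\mathrm{loc}}(\R)$. By \eqref{:31}, the Fourier transform embeds $\KK$ isometrically in $L^2(c|\xi|^{-1-2h}d\xi)$. The limit in this space must be $0$, so $a=0$.
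\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
Since $\iota(0)=0$, Proposition \ref{p:line} and \eqref{:23} show that $(X_n)\mapsto(X_{\iota(n)})$ sends $\M$ to an equivalent measure. The unlabeled configuration of $(X_{\iota(n)})$ is $\s^{\{1\}}$. Hence $P_1\sim P_0$, and Lemma \ref{l:criteria} (2) applies.
\end{proof}

\section{Singularity for weak perturbations}\label{s:7}

In this section $d\ge2$, and $\|\cdot\|$ is the maximum norm. We fix a multiple $L$ of $12$ such that $L^{2-2h}\ge2$ and $L\ge96K$, with $K$ as in Lemma \ref{l:decouple}. We put $L_k=L^k$.

\subsection{Bad sites}

For a labeled configuration $X=(X_n)_{n\in\Z^d}$, set
\[
\Delta(n,m)=\|X_m-X_n-(m-n)\| .
\]

\begin{dfn}
A site $n$ is \emph{$k$-rough} if $\Delta(n,m)>\frac14\max(\|m-n\|,L_k)$ for some $m$. It is \emph{$0$-bad} if it is $0$-rough. It is \emph{$(k+1)$-bad} if it is $k$-rough, or if it is $k$-bad and there is a $k$-bad site $m$ with
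\begin{equation}\label{:71}
L_{k+1}/8\le\|m-n\|\le4L_{k+1}.
\end{equation}
We call $X$ \emph{regular} if its points are distinct, $X_n-n=o(\|n\|)$, and for all large $k$ there is no $k$-bad site with $\|n\|\le4L_k$.
\end{dfn}

If $n$ is not $0$-bad, then $\Delta(n,m)\le\|m-n\|/4$ for all $m$. This also prevents points with distant labels from coming close to $X_n$.

\begin{lem}\label{l:regular}
There is $\sigma_0>0$ such that $X$ is $\Prob$-a.s.\ regular for $\sigma\le\sigma_0$.
\end{lem}

\begin{proof}
Let $q_k$ and $p_k$ be the probabilities that a given site is $k$-rough and $k$-bad. They do not depend on the site. Each coordinate of $B(m)$ has variance at most $d\|m\|^{2h}$. For $\sigma\le1$, the Gaussian tail bound gives
\begin{equation}\label{:72}
q_k\le2d\sum_{m}\exp\Big(-\frac{\max(\|m\|,L_k)^{2-2h}}{32d\sigma^2}\Big)
\le C\exp\Big(-\frac{2^k}{64d\sigma^2}\Big),
\end{equation}
where $C$ depends only on $d$ and $h$.

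The event that $n$ is $k$-bad is built by unions and intersections from the elementary events
\[
\{\Delta(n',m)>\tfrac14\max(\|m-n'\|,L_j)\},\qquad j\le k,\quad\|n'-n\|\le4\sum_{i=1}^kL_i\le5L_k .
\]
Replace by the empty set each elementary event with $\|m-n'\|>L_k$, and call the resulting event $A_k(n)$. It is contained in $\{n\text{ is $k$-bad}\}$, and it depends only on increments in the cube of side $12L_k$ centered at $n$. A discarded elementary event implies that $n'$ is $k$-rough. Hence
\[
\Prob\big(\{n\text{ is $k$-bad}\}\setminus A_k(n)\big)\le(11L_k)^dq_k .
\]
If $n$ and $m$ satisfy \eqref{:71}, Lemma \ref{l:decouple} gives $\Prob(A_k(n)\cap A_k(m))\le p_k^{3/2}$. Therefore
\begin{equation}\label{:73}
p_{k+1}\le(9L_{k+1})^dp_k^{3/2}+\big(1+2(99L_kL_{k+1})^d\big)q_k .
\end{equation}

Choose $\epsilon\in(0,1)$ so small that $(9L_{k+1})^d\epsilon^{(4/3)^k/6}\le1/2$ for all $k\ge0$. By \eqref{:72} we can then choose $\sigma_0$ so that, for $\sigma\le\sigma_0$, we have $p_0=q_0\le\epsilon$ and the last term of \eqref{:73} is at most $\frac12\epsilon^{(4/3)^{k+1}}$ for all $k$. Induction gives
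\[
p_k\le\epsilon^{(4/3)^k}.
\]
Thus $\sum_k(9L_k)^dp_k<\infty$, and the Borel--Cantelli lemma gives the last condition of regularity. The other two hold almost surely for every $\sigma$.
\end{proof}

\subsection{Comparison of two labelings}

The following statement is deterministic.

\begin{prop}\label{p:two}
Let $X$ and $X'$ be regular, and let $S,S'\subset\Z^d$ be finite. If
\[
\{X_n\,;\,n\notin S\}=\{X'_n\,;\,n\notin S'\},
\]
then $|S|=|S'|$.
\end{prop}

Let $\varphi:\Z^d\setminus S\to\Z^d\setminus S'$ be the bijection with $X'_{\varphi(n)}=X_n$. We call $n\notin S$ a \emph{$k$-defect} if $n$ is $k$-bad for $X$ or $\varphi(n)$ is $k$-bad for $X'$. Paths and clusters refer to the nearest-neighbor graph.

\begin{lem}\label{l:clusters}
Every cluster of $0$-defects is finite.
\end{lem}

\begin{proof}
We claim that a path of $0$-defects whose endpoints are at distance at least $L_k$ contains a $k$-defect. This is trivial for $k=0$. Assume it for $k$, and take such a path from $n_0$ that reaches distance $L_{k+1}$. For $i=0,1,2$, it has a subpath that lies in and crosses the shell
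\[
iL_{k+1}/3\le\|n-n_0\|\le iL_{k+1}/3+L_k .
\]
This gives three $k$-defects with mutual distances in $[L_{k+1}/4,\,2L_{k+1}]$. Two of them, say $n$ and $m$, come from the same labeling.

If $n$ and $m$ are $k$-bad for $X$, then $n$ is $(k+1)$-bad for $X$. Suppose instead that $\varphi(n)$ and $\varphi(m)$ are $k$-bad for $X'$. If $n$ is $k$-rough for $X$, or $\varphi(n)$ is $k$-rough for $X'$, then $n$ is a $(k+1)$-defect. Otherwise put
\[
r=\|m-n\|,\qquad r'=\|\varphi(m)-\varphi(n)\|,\qquad\rho=\|X_m-X_n\| .
\]
Since $r\ge3L_k$, we have $|\rho-r|\le r/4$ and $|\rho-r'|\le\max(r',L_k)/4$. In particular $\rho\ge9L_k/4$, which rules out $r'\le L_k$. It follows that $3r/5\le r'\le5r/3$. So $\varphi(n)$ and $\varphi(m)$ satisfy \eqref{:71}, and $\varphi(n)$ is $(k+1)$-bad for $X'$. This proves the claim.

Suppose that $n_0$ lies in an infinite cluster. By the claim, for every $k$ there is a $k$-defect $n$ with $\|n-n_0\|\le L_k$. Since both $X_n-n$ and $X'_n-n$ are $o(\|n\|)$, we have $\|\varphi(n)\|\le2\|n\|+C$ with $C$ independent of $n$. For large $k$, both $n$ and $\varphi(n)$ have norm at most $4L_k$. This contradicts regularity.
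\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
Choose $r$ so large that the cube $\Lambda=\{\|n\|\le r\}$ contains $S$ and
\begin{equation}\label{:74}
\|X_0-X'_m\|<r/2\qquad(m\in S').
\end{equation}
Add to $\Lambda$ all clusters of $0$-defects that meet it or are adjacent to it. By Lemma \ref{l:clusters}, the result is finite and connected. Add also the finite components of its complement, and call the resulting finite set $J$. Let $\partial J$ be the set of sites outside $J$ that are adjacent to $J$. No site of $\partial J$ belongs to $S$ or is a $0$-defect.

For $d\ge2$, the exterior vertex boundary of a finite connected subset of $\Z^d$ is connected for the adjacency $\|m-n\|=1$; see \cite[Lemma 2.23]{Ke} or \cite{Ti}. This applies to $\partial J$.

Let $n,m\in\partial J$ with $\|m-n\|=1$, and put $v=\varphi(m)-\varphi(n)$. Then
\[
\|X_m-X_n-(m-n)\|\le\tfrac14,\qquad\|X_m-X_n-v\|\le\tfrac14\|v\| .
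\]
These give $\|v\|\le5/3$, hence $\|v\|=1$, and then $\|v-(m-n)\|\le1/2$. So $v=m-n$. By connectedness there is $c\in\Z^d$ such that $\varphi(n)=n+c$ for all $n\in\partial J$.

Next suppose that exactly one of two sites $m,m'\in\Z^d$ lies in $J$. A coordinatewise monotone path from $m$ to $m'$ meets $\partial J$ at some site $n$. Both $\|m-n\|$ and $\|m'-n\|$ are at most $\|m-m'\|$. Since $X_n=X'_{n+c}$ and $n$ is not a $0$-defect,
\begin{equation}\label{:75}
\|X_m-X'_{m'+c}\|\ge\|m-m'\|-\tfrac14\|m-n\|-\tfrac14\|m'-n\|\ge\tfrac12\|m-m'\| .
\end{equation}

In particular $X_m\ne X'_{m'+c}$. Hence $\varphi$ restricts to a bijection from $J\setminus S$ onto $(J+c)\setminus S'$. Taking $m=0$ in \eqref{:75}, we see that $\|X_0-X'_{m'+c}\|\ge r/2$ for $m'\notin J$. By \eqref{:74}, $S'\subset J+c$. Since also $S\subset J$, we conclude that $|J|-|S|=|J|-|S'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
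Let $\sigma\le\sigma_0$, and suppose that $P_S$ and $P_{S'}$ are not mutually singular. Then they have a coupling under which the two configurations agree with positive probability. By disintegration, it extends to a coupling of two labeled configurations $X$ and $X'$, each with the law given by $\Prob$. Both are almost surely regular by Lemma \ref{l:regular}. Proposition \ref{p:two} gives $|S|=|S'|$.

Thus $P_k\perp P_l$ for $k\ne l$. The theorem follows from Lemma \ref{l:classes} (3) and Lemma \ref{l:criteria} (1).
\end{proof}

\section{Absolute continuity for strong perturbations}\label{s:8}

Let $d\ge3$. An oriented path is a sequence $\gamma=(\gamma_i)_{i\ge0}$ with $\gamma_0=0$ whose steps are standard basis vectors. Benjamini, Pemantle and Peres \cite{BPP} constructed a law on oriented paths such that, for two independent samples, the number $N=|\gamma\cap\gamma'|$ of common vertices satisfies
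\begin{equation}\label{:81}
\Prob(N\ge n)\le C\theta^n
\end{equation}
for some $\theta=\theta(d)<1$. Following Peres and Sly \cite{PS}, we move a vacancy to infinity along such a path. We do so conditionally on $W$, so we must control the increments of $W$ along the path.

\begin{lem}\label{l:cov}
For $h\le1/4$ there is $\beta=\beta(d,h)$, with $\beta\to0$ as $h\to0$, such that for every oriented path the covariance matrix of $(W^j_{\gamma_{i+1}}-W^j_{\gamma_i})_{i\ge0,\,1\le j\le d}$ has operator norm at most $\beta$.
\end{lem}

\begin{proof}
Fix $j$, and let $v(n)=\E(W_n^j)^2$. For basis vectors $e,e'$ and $x=n-m$, the covariance of $W^j_{n+e}-W^j_n$ and $W^j_{m+e'}-W^j_m$ is
\[
\tfrac12\big(v(x+e)+v(x-e')-v(x)-v(x+e-e')\big).
\]
By \eqref{:33}, its absolute value is at most $2(6^{2h}-1+|1-2\nu|)$ if $|x|\le4$. If $|x|>4$, the mean value theorem bounds it by $Ch|x|^{2h-2}$ with an absolute constant $C$. Along an oriented path, $|\gamma_i-\gamma_{i'}|\ge|i-i'|/\sqrt d$. Since $\nu\to1/2$, the absolute row sums tend to $0$ as $h\to0$, uniformly in $\gamma$. The coordinates are independent, so the lemma follows.
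\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
We condition on $(t,W)$ in \eqref{:51}. Let $\pi$ be the conditional law of $X$, which is a product of Gaussian measures with means $z_n$ and covariance $\sigma^2\nu I_d$. For an oriented path $\gamma$, let $\pi^\gamma$ be the product measure in which the mean at $\gamma_i$ is replaced by $z_{\gamma_{i+1}}$ for every $i$. Each $z_n$ with $n\ne0$ is then used exactly once. Under $\pi^\gamma$, the unlabeled configuration therefore has the conditional law of $\s^{\{0\}}$. The same is true under the mixture $\bar\pi=\E_\gamma\pi^\gamma$.

Write $\sigma v_n^\gamma$ for the change of the mean at $n$. It vanishes off $\gamma$, and
\[
v^\gamma_{\gamma_i}=\sigma^{-1}(\gamma_{i+1}-\gamma_i)+W_{\gamma_{i+1}}-W_{\gamma_i}.
\]
Let $Z_\Lambda$ be the density of $\bar\pi$ with respect to $\pi$ on the coordinates in a finite set $\Lambda$. A Gaussian integration gives
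\[
\int Z_\Lambda^2\,d\pi=\E_{\gamma,\gamma'}\exp\Big(\frac1\nu\sum_{n\in\Lambda\cap\gamma\cap\gamma'}v_n^\gamma\cdot v_n^{\gamma'}\Big)
\le\E_{\gamma,\gamma'}\exp\Big(\frac1\nu\sum_{n\in\gamma\cap\gamma'}|v_n^\gamma|^2\Big).
\]
For the inequality we used $v\cdot v'\le(|v|^2+|v'|^2)/2$, convexity of the exponential, and the symmetry between $\gamma$ and $\gamma'$.

The right-hand side does not depend on $\Lambda$. We have $|v^\gamma_{\gamma_i}|^2\le2\sigma^{-2}+2|W_{\gamma_{i+1}}-W_{\gamma_i}|^2$. If $4\beta<\nu$, Lemma \ref{l:cov} shows that the expectation of the right-hand side over $W$ is at most
\[
\E_{\gamma,\gamma'}\Big[\Big(e^{2/(\nu\sigma^2)}(1-4\beta/\nu)^{-d/2}\Big)^N\Big].
\]
As $h\to0$ and $\sigma\to\infty$, the base of this power tends to $1$. By \eqref{:81}, the expectation is finite for $h\le h_*$ and $\sigma\ge\sigma_1$, with suitable $h_*$ and $\sigma_1$.

For almost every $(t,W)$, the martingale $Z_\Lambda$ is thus bounded in $L^2(\pi)$, and so $\bar\pi\ll\pi$. Forgetting the labels and integrating over $(t,W)$, we obtain $P_1\ll P_0$. Lemma \ref{l:criteria} (2) completes the proof.
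\end{proof}

\section{Concluding remarks and questions}\label{s:9}

\textbf{1.} The rigidity in Theorem \ref{t:rigid} occurs in spite of large density fluctuations. Suppose that all Hurst indices are equal to $h$. The formula of \cite[Theorem 1.1]{TLS} for the structure factor, with the amplitude inserted, is
\[
s(\xi)=\sum_{n\in\Z^d}e^{-\tau|n|^{2h}}e^{-i\xi\cdot n},\qquad\tau=\sigma^2|\xi|^2/2 .
\]
By Poisson summation, $s(\xi)=(2\pi)^d\sum_kp_\tau(\xi+2\pi k)$, where $p_\tau$ is the isotropic $2h$-stable density. This density is comparable to $\min(\tau^{-d/(2h)},\tau|x|^{-d-2h})$ by \cite{BG}. Hence
\[
s(\xi)\asymp|\xi|^{2-d-2h}\qquad(\xi\to0).
\]
So the same model is hyperuniform and tolerant for $d=1$ and $h<1/2$, and is hyperfluctuating and number rigid for $d\ge2$ and small $\sigma$. The assumption $d\ge2$ enters Section \ref{s:7} only through the connectedness of $\partial J$. On the line the boundary has two components, and the labels can be shifted on one of them alone.

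\medskip\noindent
\textbf{2.} The mixing problem is settled for all parameters, and so is the rigidity problem on the line. For $d\ge2$ we have not determined the whole phase diagram. In particular, our theorems do not decide the case $\sigma=1$ in these dimensions. When the Hurst indices are equal, self-similarity shows that a small amplitude is equivalent to amplitude one on a lattice of large spacing.

\medskip\noindent
\textbf{Question.} (i) For $d\ge3$, is the fractional lattice tolerant for large $\sigma$ at every Hurst index? Is there a single critical amplitude?

\noindent(ii) For $d=2$, is it tolerant for large $\sigma$? With i.i.d.\ Gaussian displacements in the plane, a deleted point is detectable at every variance \cite{HS}.

\begin{thebibliography}{99}

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, Unpredictable paths and percolation, Ann. Probab. 26 (1998), 1198--1211.

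\bibitem{Bj} M. Bj\"orklund, Generic point processes are intermittently hyperuniform and maximally rigid, arXiv:2611.01975.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, Trans. Amer. Math. Soc. 95 (1960), 263--273.

\bibitem{Bo} V. I. Bogachev, Gaussian Measures, Amer. Math. Soc., 1998.

\bibitem{FP} J. Fr\"ohlich and C. Pfister, On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems, Comm. Math. Phys. 81 (1981), 277--298.

\bibitem{GS} C. Garban and A. Sep\'ulveda, Statistical reconstruction of the Gaussian free field and KT transition, arXiv:2002.12284.

\bibitem{GK} S. Ghosh and M. Krishnapur, Rigidity hierarchy in random point fields: random polynomials and determinantal processes, arXiv:1510.08814.

\bibitem{GL} S. Ghosh and J. Lebowitz, Number rigidity in superhomogeneous random point fields, J. Stat. Phys. 166 (2017), 1016--1027.

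\bibitem{GP} S. Ghosh and Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, Duke Math. J. 166 (2017), 1789--1858.

\bibitem{HS} A. E. Holroyd and T. Soo, Insertion and deletion tolerance of point processes, Electron. J. Probab. 18 (2013), no. 74.

\bibitem{Ja} S. Janson, Gaussian Hilbert Spaces, Cambridge Univ. Press, 1997.

\bibitem{Ke} H. Kesten, Aspects of first passage percolation, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\bibitem{KL} M. A. Klatt and G. Last, On strongly rigid hyperfluctuating random measures, arXiv:2008.10907.

\bibitem{Ne} E. Nelson, The free Markoff field, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{OS} H. Osada and T. Shirai, Absolute continuity and singularity of Palm measures of the Ginibre point process, Probab. Theory Related Fields 165 (2016), 725--770.

\bibitem{PS} Y. Peres and A. Sly, Rigidity and tolerance for perturbed lattices, arXiv:1409.4490.

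\bibitem{TLS} L. Thomassey, R. Lachi\`eze-Rey and A. Shapira, Regularization of a stationary point process by a stationary increments perturbation, arXiv:2602.19773.

\bibitem{Ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer. Math. Soc. 141 (2013), 475--480.

\end{thebibliography}

\end{document}
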